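\documentclass{amsproc}
\usepackage{amssymb}
\makeatletter
\renewcommand{\thesubsection}{\thesection(\@roman\c@subsection)}
\makeatother
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\Hi}{\mathcal H^{\mathrm{inst}}}
\newcommand{\Hd}{\mathcal H^{\mathrm{daha}}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
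\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[DAHA superpolynomials and Quot schemes]
{DAHA superpolynomials and Quot schemes of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C05, 20C08; Secondary 13B22, 05E05}
\keywords{Quot schemes, double affine Hecke algebras, superpolynomials}

\begin{abstract}
Cherednik attaches two superpolynomials to a Young diagram $\lambda$ and a rank $n$. One counts submodules of $\F_q[[x,y]]^n$ whose quotient is killed by the monomial ideal of $\lambda$. The other is defined by the double affine Hecke algebra. He conjectures that they agree in rank one exactly when the count is superdual, and that they then agree in every rank. We prove this, and show that it happens exactly when the monomial ideal is integrally closed. For such ideals the formula also holds in mixed characteristic.
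\end{abstract}
\maketitle

\section*{Introduction}

Refined Chern-Simons theory \cite{AS} assigns to a torus knot a polynomial in three variables, its superpolynomial. Cherednik \cite{CJ} constructed it from the double affine Hecke algebra (DAHA) of $\GL_N$. When the color is a fundamental weight $\omega_n$, the construction amounts to evaluating a word in two operators $X$, $Y$, read from the lattice path along the diagonal of a rectangle. The boundary of any Young diagram $\lambda$ also gives a word. The resulting invariants belong to Coxeter knots, which need not be algebraic. For example, $\lambda=(3,2)$ gives the hyperbolic knot K12n242. They were studied by Galashin and Lam \cite{GL} for $n=1$, and Cherednik \cite{Ch} defined a superpolynomial $\Hd_{\lambda,n}$ for every $n$.

Superpolynomials of algebraic knots are expected to count modules over plane curve singularities. For a general diagram there is no curve, and Cherednik proposes to use the monomial ideal $I_\lambda\subset R=\F_q[[x,y]]$ instead. His \emph{instanton superpolynomial} $\Hi_{\lambda,n}$ counts the modules $M$ with $I_\lambda R^n\subset M\subset R^n$, by colength and number of generators. The equality
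\begin{equation*}
 \Hi_{\lambda,n}(q,t,a)=\Hd_{\lambda,n}(q^nt,q^{-1},a) \tag{$*$}
\end{equation*}
holds for some diagrams, but fails already for $\lambda=(2,2)$. According to the main conjecture of \cite{Ch}, it holds for $n=1$ if and only if $\Hi_{\lambda,1}$ satisfies a functional equation called \emph{superduality}, and in that case it holds for all $n$.

We prove this statement and determine the diagrams in question. They are those for which $I_\lambda$ is \emph{integrally closed}. (See Theorem~\ref{thm:main}.) For these diagrams ($*$) remains true when $\F_q[[x]]$ is replaced by any complete discrete valuation ring with residue field $\F_q$ (Theorem~\ref{thm:formula}). This proves for them the mixed characteristic conjecture of \cite{Ch}, in every rank.

For two rows, integral closedness means $\lambda_1\ge2\lambda_2-1$. This case of the criterion is proved in \cite{Ch}, which also reports checks for three rows and for many diagrams with at most four corners. Other earlier work concerns special shapes. For torus knots in rank one, Gorsky and Mazin \cite{GM} related cells in Hilbert schemes to rational $q,t$-Catalan numbers, which are tied to DAHA by the shuffle theorems \cite{CM,Me}. Huang, Jiang and Oblomkov \cite{HJO} give explicit formulas for Quot schemes of torus knot singularities in higher rank.

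Our proof of ($*$) uses no cell decomposition. We build $M$ one row of $\lambda$ at a time. Adding a row is governed by a finite module with $n$ marked elements. It acts as the operator $Y$ provided that the marked elements are equidistributed among all elements with the same reduction modulo $x$. We obtain this equidistribution by deforming the operator of multiplication by $y$. Integral closedness ensures that the deformation does not change the counting problem.

For the converse we put $t=q^{-1}$. Superduality then expresses the count as a sum over the subdiagrams of $\lambda$. The count obviously increases with $\lambda$. But if $I_\lambda$ is not integrally closed, removing suitable boxes makes the sum over subdiagrams larger.

The conjecture in \cite{Ch} has one more clause, that ($*$) is equivalent to positivity of the coefficients of $\Hd_{\lambda,1}$. We do not settle that clause. We do show that the related expectation that $\Hi_{\lambda,1}$ is always a positive polynomial is false: for $\lambda=(5,5,4,3,2)$ it is not a polynomial in $q$ (Proposition~\ref{prop:example}).

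Section 1 contains the definitions and the large $N$ limit in rank one. Section 2 interprets $Y$ in terms of finite modules. We prove ($*$) in Section 3 and the converse in Section 4. Notation and standard facts are gathered in an appendix.

\section{Preliminaries}

\subsection{Concave diagrams}

For a partition $\lambda$ with $r$ nonzero parts, put
\[
 S_\lambda=\{(i,j)\in\Z_{\ge0}^2\mid i\ge\lambda_{j+1}\}.
\]
The ideal $I_\lambda$ is generated by the monomials $x^iy^j$ with $(i,j)\in S_\lambda$. We call $\lambda$ \emph{concave} if every lattice point in the convex hull of $S_\lambda$ belongs to $S_\lambda$. This is equivalent to integral closedness of $I_\lambda$ \cite[\S1.4]{HS}.

\begin{Lemma}\label{lem:balanced}
If $\lambda$ is concave, then
\begin{equation}\label{eq:balanced}
 \lambda_i-\lambda_{i+d}+1\ge\lambda_j-\lambda_{j+d}
 \qquad(1\le i\le j,\ d\ge1).
\end{equation}
\end{Lemma}

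\begin{proof}
The boundary of the convex hull gives a convex function $f$ on $[1,\infty)$ with $\lambda_i=\lceil f(i)\rceil$. Hence
\[
 \lambda_i+\lambda_{j+d}\ge f(i)+f(j+d)\ge f(i+d)+f(j)>\lambda_{i+d}+\lambda_j-2.\qedhere
\]
\end{proof}

\subsection{Instanton superpolynomials}

Let $\cO$ be a complete discrete valuation ring with uniformizer $x$, residue field $\F_q$ and fraction field $K$. Put
\[
 V_0=\cO^n,\qquad V=\cO[y]^n=\bigoplus_{j\ge0}y^jV_0,\qquad \fm=(x,y).
\]
Let $\Quot_\lambda$ be the finite set of $\cO[y]$-modules $M$ with $I_\lambda V\subset M\subset V$. Let $\deg M$ be the length of $V/M$, and $\varrho(M)=\dim_{\F_q}M/\fm M$. Nothing changes if $\cO[y]$ is replaced by $\cO[[y]]$. We set
\begin{equation}\label{eq:inst}
 \mathcal H^{\cO}_{\lambda,n}(t,a)
 =\sum_{M\in\Quot_\lambda}t^{\deg M}\prod_{j=n}^{\varrho(M)-1}(1+aq^j).
\end{equation}
For $\cO=\F_q[[x]]$ this is $\Hi_{\lambda,n}(q,t,a)$. We have omitted the factor $\prod_{j=1}^{n-1}(1+aq^j)$, which is common to all terms of the sum in \cite[\S1.1]{Ch}.

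A polynomial $f(q,t,a)$ is \emph{superdual} if $f(qt,t^{-1},a)$ equals $f(q,t,a)$ times a Laurent monomial in $q,t$. In the variables $\bq=qt$, $\bt=q^{-1}$ this is the symmetry $\bq\leftrightarrow\bt^{-1}$.

\subsection{DAHA superpolynomials}

Fix $N>n$. The DAHA of $\GL_N$ acts on Laurent polynomials in $z_1,\dots,z_N$ \cite{Cbook}. Its generators are the multiplications by $z_i^{\pm1}$, the operator $\pi$ and its inverse, and the Demazure-Lusztig operators $T_i$, where
\begin{gather*}
 (\pi f)(z_1,\dots,z_N)=f(z_2,\dots,z_N,\bq^{-1}z_1),\\
 T_i=s_i+(1-\bt^{-1})\frac{z_{i+1}}{z_i-z_{i+1}}(s_i-1).
\end{gather*}
Here $s_i$ exchanges $z_i$ and $z_{i+1}$, and we have divided the usual $T_i$ by $\bt^{1/2}$. The inverse of $T_i$ is
\[
 H_i=s_i+(1-\bt)\frac{z_i}{z_i-z_{i+1}}(1-s_i).
\]
Both commute with multiplication by $s_i$-invariant polynomials. Testing on $1$ and $z_i$, we find the operator identities
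\begin{equation}\label{eq:hecke}
 H_i^2=(1-\bt)H_i+\bt,\qquad T_i\,z_i=\bt^{-1}z_{i+1}H_i.
\end{equation}

Put $T_{[j]}=T_jT_{j+1}\cdots T_{j+n-1}$ and $H_{[j]}=H_jH_{j+1}\cdots H_{j+n-1}$. Up to monomials in the parameters, $X_{\omega_n}$ and $Y_{\omega_n}$ are
\[
 X=\bt^{-\binom n2}z_1\cdots z_n,\qquad
 Y=\bq^n\bt^{n(N-n)}\pi^nT_{[N-n]}\cdots T_{[1]}.
\]
The coinvariant is given by the evaluation $\ev f=f(1,\bt,\dots,\bt^{N-1})$. The word of $\lambda$ is
\[
 W_\lambda=YX^{\lambda_1-\lambda_2}\,YX^{\lambda_2-\lambda_3}\cdots YX^{\lambda_r}.
\]
Set $J^N_{\lambda,n}(\bq,\bt)=\bq^{n|\lambda|}\ev(W_\lambda X)$. Following \cite{Ch}, $\Hd_{\lambda,n}(\bq,\bt,a)$ is the polynomial in $a$ which becomes $J^N_{\lambda,n}$ at $a=-\bt^N$ for all large $N$. Our choice of scalars fixes the overall monomial factor. The existence of this polynomial will follow from our arguments in all cases where we use it.

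Repeated use of \eqref{eq:hecke} gives $Y(Xf)=X\,\hY f$, where
\[
 \hY=\pi^nH_{[N-n]}\cdots H_{[1]}.
\]
Since $\ev X=1$, we get
\begin{equation}\label{eq:J}
 J^N_{\lambda,n}=\bq^{n|\lambda|}
 \ev\bigl(\hY X^{\lambda_1-\lambda_2}\cdots\hY X^{\lambda_r}(1)\bigr).
\end{equation}

\subsection{The large $N$ limit in rank one}

The DAHA side is always superdual for $n=1$. This is due to Gorsky and Negu\c{t} \cite{GN} for torus knots; for general words see \cite{Pretzel}. We include a proof, which writes $Y$ plethystically in the manner of \cite{CM}.

\begin{Proposition}\label{prop:dual}
For every $\lambda$ there is a polynomial $C_\lambda\in\Z[q_1,q_2,a]$, symmetric in $q_1$ and $q_2$, such that
$\Hd_{\lambda,1}(\bq,\bt,a)=\bq^{|\lambda|}C_\lambda(\bt,\bq^{-1},a)$.
\end{Proposition}

\begin{proof}
Put $q_1=\bt$, $q_2=\bq^{-1}$ and $Z=(1-q_1)(z_1+\dots+z_N)$. We have $H_iz_i^g=h_g[z_{i+1}+(1-q_1)z_i]$, and so by induction
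\[
 H_{N-1}\cdots H_1z_1^g=h_g[z_N+(1-q_1)(z_1+\dots+z_{N-1})]=h_g[Z+q_1z_N].
\]
The $H_i$ commute with $F[Z]$ for any symmetric function $F$. Applying $\pi$, we obtain
\[
 \hY\bigl(F[Z]z_1^g\bigr)
 =F\bigl[Z-(1-q_1)(1-q_2)z_1\bigr]\;h_g\bigl[Z+(q_1+q_2-1)z_1\bigr].
\]
The operator $X$ is multiplication by $z_1$. With $a=-\bt^N$, the map $\ev$ sends $z_1$ to $1$ and $p_k[Z]$ to $1-(-a)^k$. These three rules are independent of $N$ and symmetric in $q_1,q_2$. Now apply \eqref{eq:J}.
\end{proof}

Consequently $f(q,t,a)=\Hd_{\lambda,1}(qt,q^{-1},a)$ satisfies
\begin{equation}\label{eq:dual}
 f(q,t,a)=t^{|\lambda|}f(qt,t^{-1},a).
\end{equation}

\section{Finite modules and the operator $Y$}

In this section and the next we put $\bt=q^{-1}$. The length of a finite $\cO$-module $D$ is denoted by $|D|$.

\subsection{Random generators}

Let $\xi=(\xi_1,\dots,\xi_m)\in D^m$, and let $d_i$ be the length of $\langle\xi_1,\dots,\xi_i\rangle/\langle\xi_1,\dots,\xi_{i-1}\rangle$. Define
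\[
 \wt(\xi)=\prod_{i=1}^m(q^{i-1}z_i)^{d_i}
\]
if $\xi$ generates $D$, and $\wt(\xi)=0$ otherwise. Let $\psi_D(z_1,\dots,z_m)$ be the average of $\wt$ over $D^m$. If $D$ can be generated by $m$ elements, let $\phi_D(z_1,\dots,z_m)$ be the average over the generating tuples only. Both are homogeneous of degree $|D|$. At $z_i=q^{1-i}$ we have
\begin{equation}\label{eq:evaluation}
 \phi_D=1,\qquad \psi_D=\prod_{j=0}^{\dim(D/xD)-1}(1-q^{j-m}),
\end{equation}
the latter being the probability that $m$ random elements generate $D$.

Now take $m=N$, and let $\overline{\wt}(\xi)$ be the average of $\wt$ over the coset $\xi+(xD)^N$. For $c\in\cO$ let $\sigma_{i,c}$ replace the pair $(\xi_i,\xi_{i+1})$ by $(\xi_{i+1}+c\xi_i,\xi_i)$. The next lemma is a form of the known fact that Hecke operators act on $p$-adic matrix coefficients by Demazure-Lusztig operators; see for example \cite{Ion}.

\begin{Lemma}\label{lem:rankone}
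With $c$ running over representatives of $\F_q$, we have
\[
 H_i\,\overline{\wt}(\xi)=\frac1q\sum_c\overline{\wt}(\sigma_{i,c}\xi).
\]
\end{Lemma}

\begin{proof}
Let $\GL_2(\cO)$ act on the pair $(\xi_i,\xi_{i+1})$. It permutes the cosets of $(xD)^N$, and its normal subgroup $\Gamma=1+x\Mat_2(\cO)$ preserves each of them. So it suffices to prove the formula with averages over $\Gamma$-orbits in place of $\overline{\wt}$.

We may assume that $\xi$ generates $D$. The action preserves $d_i+d_{i+1}$ and the other $d_j$. The pair presents $\langle\xi_1,\dots,\xi_{i+1}\rangle/\langle\xi_1,\dots,\xi_{i-1}\rangle$ as a quotient of $\cO^2$. In suitable coordinates on $\cO^2$, this quotient is $\cO/x^{b+e}\oplus\cO/x^b$ with $b,e\ge0$. If $e=0$, both sides are the same $s_i$-invariant monomial. Let $e>0$.

A primitive vector $(c_1,c_2)\in\cO^2$ generates a submodule of the quotient of length $b+e-\min(\operatorname{val}c_1,e)$. Hence the $\Gamma$-average depends only on the line in $\F_q^2$ spanned by the first member of the pair. Up to a common $s_i$-invariant monomial, it is $f=z_i^e$ for each of the $q$ lines with $c_1\ne0$. For the remaining line it is
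\[
 f'=\sum_{j=1}^{e-1}(q-1)q^{-j}\,z_i^{e-j}(qz_{i+1})^j+q^{1-e}(qz_{i+1})^e=T_iz_i^e.
\]
The lines of the $\sigma_{i,c}\xi$ are the $q$ lines different from that of $\xi$. So we need $H_if'=f$ and $H_if=q^{-1}\bigl((q-1)f+f'\bigr)$. The first holds because $H_i=T_i^{-1}$, and the second follows from it by \eqref{eq:hecke}.
\end{proof}

\subsection{Modules with marked elements}

Write $z'=(z_1,\dots,z_n)$ and $z''=(z_{n+1},\dots,z_N)$. For $\xi\in D^n$ put
\[
 \Theta(D,\xi)=q^{n|D/\langle\xi\rangle|}\,
 \phi_{\langle\xi\rangle}(z')\,\psi_{D/\langle\xi\rangle}(z''),
\]
and let $\overline\Theta(D,\xi)$ be the average of $\Theta(D,\xi')$ over $\xi'\in\xi+(xD)^n$.

\begin{Proposition}\label{prop:Y}
We have
\[
 \hY\,\overline\Theta(D,\xi)
 =\sum_{D'}\bq^{-|D/D'|}\,\phi_{D/D'}(z')\,\psi_{D'}(z''),
\]
where $D'$ runs over the submodules of $D$ with $D'+\langle\xi\rangle=D$.
\end{Proposition}

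\begin{proof}
Choose $\xi'\in\xi+(xD)^n$, $g\in\GL_n(\cO)$ and $\eta\in D^{N-n}$ uniformly and independently, and put $\zeta=g\xi'$. Given $\xi'$, the tuple $\zeta$ is uniform among the generating $n$-tuples of $\langle\xi'\rangle$. Therefore $\overline\Theta(D,\xi)=\E\,\wt(\zeta,\eta)$.

The law of $(\zeta,\eta)$ is invariant under translation by $(xD)^N$, so Lemma~\ref{lem:rankone} applies to this expectation. Replacing $\eta_j$ by $\eta_j+c\zeta_i$ does not change the law. Thus, when two adjacent places hold $\zeta_i$ and $\eta_j$ in this order, the corresponding operator $H$ just exchanges them. So $H_{[1]}$ moves $\eta_1$ to the left of $\zeta$, then $H_{[2]}$ moves $\eta_2$, and so on. We get
\[
 H_{[N-n]}\cdots H_{[1]}\,\overline\Theta(D,\xi)=\E\,\wt(\eta,\zeta).
\]

Split the right hand side according to $D'=\langle\eta\rangle$. By Nakayama's lemma, $(\eta,\zeta)$ generates $D$ exactly when $D'+\langle\xi\rangle=D$. In that case $\zeta$ maps to a uniform generating tuple of $D/D'$. The probability that $\eta\in(D')^{N-n}$ is $q^{-(N-n)|D/D'|}$. It cancels the extra power of $q$ in $\wt$ which arises because $\zeta$ occupies the last $n$ places. Hence $D'$ contributes
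\[
 \psi_{D'}(z_1,\dots,z_{N-n})\,\phi_{D/D'}(z_{N-n+1},\dots,z_N).
\]
Applying $\pi^n$ gives the assertion.
\end{proof}

\section{The formula for concave diagrams}

From now on $\bq=q^nt$.

\subsection{Adding a row}

Let $M\in\Quot_\lambda$ and $k\ge\lambda_1$. Let $M(0)\subset V_0$ be the module of constant terms of elements of $M$, and put
\[
 G_k(M)=M(0)/x^kV_0,\qquad E(M)=(M\cap yV)/yM.
\]
As $M(0)$ is free of rank $n$, we have $M/yM\cong\cO^n\oplus E(M)$. The kernel and cokernel of $y$ on $V/M$ have equal length, and are isomorphic to $E(M)$ and $V_0/M(0)$. Therefore
\begin{equation}\label{eq:lengths}
 \varrho(M)=n+\dim E(M)/xE(M),\qquad |G_k(M)|+|E(M)|=nk.
\end{equation}

Define
\[
 \Phi_{\lambda,k}=\sum_{M\in\Quot_\lambda}
 t^{\deg M}q^{n|E(M)|}\,\phi_{G_k(M)}(z')\,\psi_{E(M)}(z'').
\]
We have $\Phi_{\emptyset,0}=1$. By \eqref{eq:evaluation}, \eqref{eq:lengths} and homogeneity of $\psi$,
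\begin{equation}\label{eq:evPhi}
 \ev\Phi_{\lambda,k}=\mathcal H^{\cO}_{\lambda,n}(t,-q^{-N}).
\end{equation}
A uniform generating $n$-tuple of $G_k(M)$ is the image of a uniform basis of $M(0)$. The numbers $d_i$ are the valuations of the diagonal entries of a basis of $x^kV_0$ which is triangular with respect to it. Each of them increases by one when $k$ does. Hence
\begin{equation}\label{eq:X}
 \Phi_{\lambda,k+1}=X\,\Phi_{\lambda,k}.
\end{equation}

Now let $k=\lambda_1$ and $\lambda^-=(\lambda_2,\lambda_3,\dots)$. For $M\in\Quot_{\lambda^-}$ put
\begin{equation}\label{eq:D}
 B_M=M/(yM\oplus x^kV_0),\qquad D_M=\Hom_{\cO}(B_M,K/\cO).
\end{equation}
The components of the map $B_M\to(K/\cO)^n$, $m\mapsto x^{-k}m(0)$, form a tuple $\xi_M\in D_M^n$. The image of this map is isomorphic to $G_k(M)$, and its kernel to $E(M)$. By duality $\langle\xi_M\rangle\cong G_k(M)$ and $D_M/\langle\xi_M\rangle\cong E(M)$. So
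\begin{equation}\label{eq:PhiTheta}
 \Phi_{\lambda^-,k}=\sum_{M\in\Quot_{\lambda^-}}t^{\deg M}\,\Theta(D_M,\xi_M).
\end{equation}
Let $\overline\Phi_{\lambda^-,k}$ be the same sum with $\overline\Theta$ in place of $\Theta$.

\begin{Lemma}\label{lem:row}
For every nonempty $\lambda$ we have
$\Phi_{\lambda,k}=\bq^{nk}\,\hY\,\overline\Phi_{\lambda^-,k}$.
\end{Lemma}

\begin{proof}
Note that $I_\lambda V=x^kV_0\oplus yI_{\lambda^-}V$. To $\widetilde M\in\Quot_\lambda$ attach the module $M=\{m\in V\mid ym\in\widetilde M\}$, which lies in $\Quot_{\lambda^-}$. The modules $\widetilde M$ giving a fixed $M$ are the $\cO$-modules with
\[
 yM\oplus x^kV_0\subset\widetilde M\subset M,\qquad \widetilde M\cap yV=yM;
\]
these are automatically stable under $y$. They correspond to the submodules $S\subset B_M$ on which $\xi_M$ is injective. Passing to the annihilator $D'$ of $S$, they correspond to the submodules $D'\subset D_M$ with $D'+\langle\xi_M\rangle=D_M$. Moreover
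\[
 G_k(\widetilde M)\cong S\cong D_M/D',\qquad
 E(\widetilde M)=yM/y\widetilde M\cong M/\widetilde M\cong D',
\]
and $\deg\widetilde M=\deg M+|D'|$. By \eqref{eq:lengths}, $\bq^{nk-|D_M/D'|}=(q^nt)^{|D'|}$. The assertion now follows from Proposition~\ref{prop:Y}.
\end{proof}

\subsection{Equidistribution}

The shape of $\lambda$ enters only in the following step.

\begin{Proposition}\label{prop:equi}
If $\lambda$ satisfies \eqref{eq:balanced} and $k=\lambda_1$, then $\overline\Phi_{\lambda^-,k}=\Phi_{\lambda^-,k}$.
\end{Proposition}

\begin{proof}
Put
\[
 V^-=I_{\lambda^-}V=\bigoplus_{j\ge0}x^{\lambda_{j+2}}y^jV_0,\qquad
 U=\Hom_{\cO}(V^-,x^{k+1}V_0).
\]
The group $U$ is compact in the topology of pointwise convergence. We give it the Haar probability measure. Since $x^kV\subset V^-$, each $u\in U$ extends uniquely to an $\cO$-linear map $V\to V_0$. Put $y_u=y+u$, and define $\gamma_u\colon V\to V$ by $\gamma_u(y^jm)=y_u^jm$ for $m\in V_0$. This map is unitriangular with respect to the degree in $y$, hence invertible. It is the identity on $V_0$, and $\gamma_uy=y_u\gamma_u$.

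We first claim that $\gamma_uV^-=V^-$. We have
\[
 y_u^j=y^j+\sum_{d=1}^jy_u^{j-d}\,u\,y^{d-1},\qquad
 u(y^{d-1}V_0)\subset x^{\lambda_1+1-\lambda_{d+1}}V_0.
\]
By \eqref{eq:balanced}, $\lambda_{j+2}+\lambda_1+1-\lambda_{d+1}\ge\lambda_{j-d+2}$ for $1\le d\le j$. Induction on $j$ then gives $x^{\lambda_{j+2}}y_u^jV_0\subset V^-$. Thus $\gamma_uV^-\subset V^-$. Both have the same finite colength, and the claim follows.

Let $\mathcal L$ be the finite set of all $\cO$-modules between $V^-$ and $V$. For $M\in\mathcal L$ with $y_uM\subset M$, put
\[
 M_u=y_uM\oplus x^kV_0,\qquad D_{M,u}=\Hom_{\cO}(M/M_u,K/\cO).
\]
A functional $M_u\to\cO$ extends uniquely to a map $M\to K$, and so defines an element of $D_{M,u}$. Every element arises in this way, since $M$ is free over $\cO$. Let $\xi_{M,u}\in D_{M,u}^n$ come from the $n$ functionals which vanish on $y_uM$ and are dual to the standard basis of $x^kV_0$. For $u=0$ we recover $(D_M,\xi_M)$.

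By the claim, $\gamma_u$ gives a bijection from $\Quot_{\lambda^-}$ to the set of $y_u$-stable members of $\mathcal L$. It preserves the colength and the isomorphism class of the pair $(D,\xi)$. Averaging \eqref{eq:PhiTheta} over $u$, we get
\begin{equation}\label{eq:average}
 \Phi_{\lambda^-,k}=\sum_{M\in\mathcal L}t^{\deg M}
 \int_{\{u\in U\mid y_uM\subset M\}}\Theta(D_{M,u},\xi_{M,u})\,du.
\end{equation}
The same formula holds for $\overline\Phi$ and $\overline\Theta$.

Fix $M$, and let $U_M=\Hom_{\cO}(M,x^{k+1}V_0)$. This is an open subgroup of $U$. As $x^{k+1}V_0\subset M$, the domain of integration in \eqref{eq:average} is a union of cosets of $U_M$. Fix one coset $u+U_M$, and write $(D,\xi)=(D_{M,u},\xi_{M,u})$. For $v\in U_M$ we have $M_{u+v}=M_u$, so $D$ is constant on the coset. The difference $\delta=\xi_{M,u+v}-\xi$ comes from the map $M_u\to\cO^n$ which vanishes on $x^kV_0$ and sends $y_um$ to $-x^{-k}v(m)$.

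Let $D_1\subset D$ be the image of the functionals vanishing on $x^kV_0$. Then $D=D_1+\langle\xi\rangle$, and $\delta$ is uniform in $(xD_1)^n$ when $v$ is uniform in $U_M$. In particular $\overline\Theta$ is constant on the coset. Choose $g\in1+x\Mat_n(\cO)$ uniformly and independently of $v$. Then $g\xi$ is uniform in $\xi+(x\langle\xi\rangle)^n$, and for each $g$ the tuple $g\delta$ is uniform in $(xD_1)^n$. Hence $g(\xi+\delta)$ is uniform in $\xi+(xD)^n$. Since $\Theta$ depends only on the span of the marked elements,
\[
 \E\,\Theta(D,\xi+\delta)=\E\,\Theta\bigl(D,g(\xi+\delta)\bigr)=\overline\Theta(D,\xi).
\]
So $\Theta$ and $\overline\Theta$ have the same integral over each coset.
\end{proof}

\begin{Theorem}\label{thm:formula}
Let $\lambda$ be concave. For every $n\ge1$ and every complete discrete valuation ring $\cO$ with residue field $\F_q$,
\[
 \mathcal H^{\cO}_{\lambda,n}(t,a)=\Hd_{\lambda,n}(q^nt,q^{-1},a).
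\]
This is a polynomial in $q,t,a$ which depends only on $\lambda$ and $n$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:balanced}, $\lambda$ satisfies \eqref{eq:balanced}, and this condition passes to $\lambda^-$. Lemma~\ref{lem:row}, Proposition~\ref{prop:equi} and \eqref{eq:X} give
\[
 \Phi_{\lambda,\lambda_1}=\bq^{n\lambda_1}\,\hY X^{\lambda_1-\lambda_2}\,\Phi_{\lambda^-,\lambda_2}.
\]
Iterating, and comparing \eqref{eq:J} with \eqref{eq:evPhi}, we get
\[
 \mathcal H^{\cO}_{\lambda,n}(t,-q^{-N})=J^N_{\lambda,n}(q^nt,q^{-1})\qquad(N>n).
\]
By \eqref{eq:lengths}, the degree of $\mathcal H^{\cO}_{\lambda,n}$ in $a$ is at most $n\lambda_1$. Interpolation at $n\lambda_1+1$ values of $N$ shows that each coefficient of $\mathcal H^{\cO}_{\lambda,n}$ is the value of a rational function in $\Q(q)$, independent of $\cO$. This function takes integer values at all prime powers, so it is a polynomial. The last display holds for infinitely many $q$, hence identically. It is therefore the defining property of $\Hd_{\lambda,n}$.
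\end{proof}

\begin{Remark}
For $\lambda=(1)$ and $n=2$ the theorem gives
\[
 1+(1+q)t(1+aq^2)+t^2(1+aq^2)(1+aq^3)
\]
for the trefoil colored by $\omega_2$. For the nonconcave diagram $(2,2)$ we have $\Hi_{\lambda,1}(q,t,0)=1+t+(1+q)t^2+t^3+t^4$, while the DAHA side has the additional terms $(q-q^2)t^3$.
\end{Remark}

\section{Superduality and integral closedness}

Put
\[
 P_\lambda(Q)=\sum_{\mu\subset\lambda}Q^{|\lambda|-|\mu|}.
\]
We will show that a nonconcave $\lambda$ contains a smaller diagram for which this polynomial is larger at small $Q>0$.

\subsection{A product over factors}

A word $w$ in the letters $\sX=(1,0)$ and $\sY=(0,-1)$, read from left to right, describes a lattice path. The boundary of $\lambda$ from $(0,r)$ to $(\lambda_1,0)$ has the word $\sX^{\lambda_r}\sY\cdots\sX^{\lambda_1-\lambda_2}\sY$. A path has at most one vertex on each diagonal $\tau=\text{const}$, where $\tau(i,j)=i-j$. The words ``above'' and ``below'' will refer to the order along these diagonals.

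Let $P_w=\sum Q^{\text{area}}$, summed over the paths weakly below $w$ with the same endpoints. Here the area is the number of boxes between the two paths. It is the sum over diagonals of the distances between their vertices, in units of $(1,1)$. For the boundary word of $\lambda$ we get $P_\lambda$. A \emph{factor} of $w$ is a block of consecutive letters; factors are counted with multiplicity.

\begin{Lemma}\label{lem:product}
For each word $u=\sX\cdots\sY$ of length $s$ there is a series $\kappa_u=1+Q^{s-1}+O(Q^s)$ such that, for every $w$, $P_w$ is the product of the $\kappa_u$ over all factors $u$ of $w$ of this form.
\end{Lemma}

\begin{proof}
For letters $\mathsf A,\mathsf B$ and a word $v$ put
\[
 \kappa_{\mathsf Av\mathsf B}=\frac{P_{\mathsf Av\mathsf B}\,P_v}{P_{\mathsf Av}\,P_{v\mathsf B}}.
\]
The product over all factors of $w$ of length at least two telescopes to $P_w$. An initial $\sY$ or a final $\sX$ does not affect $P$, so $\kappa_u=1$ unless $u=\sX v\sY$.

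In that case number the vertices of $u$ by $0,\dots,s$. The denominator counts pairs of paths weakly below $u$, from $0$ to $s-1$ and from $1$ to $s$. Two such paths always meet. Exchange their tails at the first meeting point, as in \cite{GV}. This preserves the total area, and produces exactly the pairs of paths from $0$ to $s$ and from $1$ to $s-1$ which meet. So the numerator minus the denominator counts the pairs of the latter kind which do not meet. Such a pair has area at least $s-1$, with equality only for $(\sY v\sX,v)$.
\end{proof}

\subsection{Removing boxes}

The next lemma is a geometric form of Proven\c{c}al's description of minimal nonconvex words \cite{Pr}.

\begin{Lemma}\label{lem:chord}
Suppose that $\lambda$ is not concave. Then its boundary has vertices $A$, $B$ with
\[
 B-A=m(\beta,-\alpha),\qquad m\ge2,\quad \alpha,\beta\ge1,\quad \gcd(\alpha,\beta)=1,
\]
and with the following property. Let $L=\alpha+\beta$, and let $\ell$ be the affine function with linear part $\alpha i+\beta j$ which vanishes at $A$ and $B$. Then $1\le\ell\le L$ at all vertices strictly between $A$ and $B$.
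\end{Lemma}

\begin{proof}
Extend the boundary to infinity along the two positive axes. Then $S_\lambda$ is the set of lattice points on or above it. Call a chord $AB$ between two vertices \emph{bad} if some lattice point $c\notin S_\lambda$ with $\tau(A)<\tau(c)<\tau(B)$ lies on or above the chord. Since $\lambda$ is not concave, a bad chord exists. Take one with $\tau(B)-\tau(A)$ minimal. It is neither horizontal nor vertical, so it determines $\alpha,\beta,m$ and $\ell$.

If an intermediate vertex $C$ had $\ell(C)\le0$, then $AC$ or $CB$ would be bad. So $\ell\ge1$ at all intermediate vertices. In particular the first step is $\sX$ and the last is $\sY$, so $A$ and $B$ lie on the original boundary. Let $C$ be an intermediate vertex at which $\ell$ is smallest. Then $\ell(C)\le\alpha<L$.

Let $c\notin S_\lambda$ be any lattice point with $\tau(A)<\tau(c)<\tau(B)$ and $\ell(c)\ge0$. We claim that $\ell(c)=0$. Translation by $(1,1)$ adds $L$ to $\ell$, so $\tau(c)\ne\tau(C)$. Suppose that $\tau(c)<\tau(C)$. The chord $AC$ is not bad, so $c$ is strictly below it. Then $c'=A+C-c$ is above it, and so $c'\in S_\lambda$. Thus $c'$ is on or above an intermediate vertex, and
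\[
 \ell(C)\le\ell(c')=\ell(C)-\ell(c).
\]
This gives $\ell(c)=0$. If $\tau(c)>\tau(C)$, use $B$ in place of $A$.

Applying the claim to a point which makes $AB$ bad, we get $m\ge2$. Applying it to the lattice point just below an intermediate vertex, we see that $\ell\le L$ at that vertex.
\end{proof}

The comparison of factors in the next proof is a periodic version of a property of Sturmian words studied in \cite{BLS}.

\begin{Proposition}\label{prop:remove}
If $\lambda$ is not concave, there are a diagram $\lambda^*\subsetneq\lambda$ and an integer $L\ge2$ with
\[
 P_{\lambda^*}/P_\lambda=1+Q^{L-1}+O(Q^L).
\]
\end{Proposition}

\begin{proof}
We use the notation of Lemma~\ref{lem:chord}. Each step changes $\ell$ by $\alpha$ or by $\alpha-L$. So at the $s$-th vertex after $A$, for $0<s<mL$, the value of $\ell$ is the representative of $\alpha s$ modulo $L$ in $[1,L]$. Therefore the word between $A$ and $B$ is
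\[
 \sX\,p\,(\sX\sY p)^{m-1}\,\sY
\]
for a word $p$ of length $L-2$. Remove the $m-1$ corner boxes at the vertices with $\ell=L$, and call the result $\lambda^*$. This part of the word becomes
\[
 \sX\,p\,(\sY\sX p)^{m-1}\,\sY=(\sX p\sY)^m.
\]

The infinite periodic words with periods $\sY p\sX$ and $\sX p\sY$ describe the unique paths in the strips $1\le\ell\le L$ and $0\le\ell\le L-1$. As $\gcd(\alpha,\beta)=1$, these strips differ by a lattice translation. Hence the two words have the same multiset $\mathcal F_s$ of factors of length $s$ starting within one period.

Number the letters between $A$ and $B$ by $1,\dots,mL$. In the positions $[2,mL-1]$, the boundary words of $\lambda$ and $\lambda^*$ agree with the first and the second periodic word respectively. A window of length $s\le L$ which contains a changed letter lies in $[2,mL-1]$, unless it is $[1,L]$ or $[(m-1)L+1,mL]$.

Let $s<L$. In both words the first $(m-1)L$ windows inside $[2,mL-1]$ give $m-1$ copies of $\mathcal F_s$, and the others lie in the last copy of $p$. So $\lambda$ and $\lambda^*$ have the same factors of length $s$.

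Let $s=L$. There are $(m-1)L-1$ windows inside $[2,mL-1]$. They give $m-1$ copies of $\mathcal F_L$ with one factor missing, namely $\sY p\sX$ for $\lambda$ and $\sX p\sY$ for $\lambda^*$. Adding the two end windows, we obtain the multisets
\[
 (m-1)\mathcal F_L-\sY p\sX+\sX p\sX+\sY p\sY
 \qquad\text{and}\qquad (m-1)\mathcal F_L+\sX p\sY.
\]
So $\lambda^*$ has exactly one more factor $\sX\cdots\sY$ of length $L$ than $\lambda$. In Lemma~\ref{lem:product} longer factors contribute $1+O(Q^L)$, and the assertion follows.
\end{proof}

\subsection{The main result}

\begin{Theorem}\label{thm:main}
For a Young diagram $\lambda$ the following are equivalent.
\begin{enumerate}
\item The ideal $I_\lambda$ is integrally closed.
\item $\Hi_{\lambda,n}(q,t,a)=\Hd_{\lambda,n}(q^nt,q^{-1},a)$ for all $n\ge1$ and all prime powers $q$.
\item The same equality holds for $n=1$ and all prime powers $q$.
\item $\Hi_{\lambda,1}(q,t,a)$ is a superdual polynomial in $q,t,a$.
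\item There is a superdual $f\in\Q[q,t]$ with $f(q,t)=\Hi_{\lambda,1}(q,t,0)$ for all powers $q$ of some prime.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:formula} gives (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial. Under (3), the coefficients of $\Hi_{\lambda,1}$ are Laurent polynomials in $q$ with integer values at all prime powers, hence polynomials. So (4) follows from \eqref{eq:dual}.

Assume (5). Let $l>|\lambda|$ be a prime, different from the characteristic and not dividing the denominators in $f$. Choose $q\equiv1\pmod l$. The group $\mu_l\times\mu_l\subset(\F_q^\times)^2$ acts on $\Quot_\lambda$ by scaling $x$ and $y$. The monomials outside $I_\lambda$ have distinct characters, so the fixed points are the ideals $I_\mu$ with $\mu\subset\lambda$. Hence $f(1,t)\equiv\sum_{\mu\subset\lambda}t^{|\mu|}\pmod l$. As $l$ can be arbitrarily large, this congruence is an equality.

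Write $f(q,t)=q^it^jf(qt,t^{-1})$. Setting $t=1$ gives $i=0$. Setting $t=q^{-1}$ gives
\begin{equation}\label{eq:mass}
 \sum_{I\supset I_\lambda}q^{-\deg I}=q^{-j}f(1,q)=q^{|\lambda|-j}P_\lambda(q^{-1}).
\end{equation}
By the implications already proved, \eqref{eq:mass} holds for every concave diagram, and then $j$ is its size by \eqref{eq:dual}. The left hand side increases with the diagram. For our $\lambda$ it therefore lies between $1$ and $P_\nu(q^{-1})$, where $\nu$ is a staircase containing $\lambda$. Letting $q\to\infty$, we get $j=|\lambda|$.

Suppose that $\lambda$ is not concave. Apply Proposition~\ref{prop:remove} repeatedly until a concave diagram $\mu\subset\lambda$ is reached. Then $P_\mu(Q)>P_\lambda(Q)$ for small $Q>0$. But \eqref{eq:mass} gives
\[
 P_\mu(q^{-1})=\sum_{I\supset I_\mu}q^{-\deg I}
 \le\sum_{I\supset I_\lambda}q^{-\deg I}=P_\lambda(q^{-1})
\]
for arbitrarily large $q$. This contradiction proves (1).
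\end{proof}

\subsection{A count which is not polynomial}

Polynomiality in condition (4) is not automatic.

\begin{Proposition}\label{prop:example}
Let $\lambda=(5,5,4,3,2)$, so that $I_\lambda=(x^5,y^5)+\fm^6$. The coefficient of $t^{10}$ in $\Hi_{\lambda,1}(q,t,0)$ is not a polynomial in $q$.
\end{Proposition}

\begin{proof}
The number of ideals of colength $10$ containing $\fm^5$ is a polynomial by Theorem~\ref{thm:formula}. Let $I\supset I_\lambda$ have colength $10$ and not contain $\fm^5$. Let $I^*$ be its ideal of initial forms, with Hilbert function $(1,c_1,\dots,c_5)$. Then $c_5\ge1$.

Suppose that $c_i=1$ for some $1\le i\le4$. The Hilbert function is nonincreasing from that point, so $c_4=c_5=1$. Then some nonzero linear form kills the degree $4$ part of $\F_q[x,y]/I^*$, and $I^*_5$ consists of its multiples. This contradicts $x^5,y^5\in I_5^*$. Hence the Hilbert function is $(1,2,2,2,2,1)$, and
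\[
 I=(f_2+f_3+f_4+f_5)+I_5^*+\fm^6
\]
with $f_i$ homogeneous of degree $i$ and $f_2\ne0$.

The multiples of $f_2$ have codimension two in the space of quintics, and do not include both $x^5$ and $y^5$. So a hyperplane $I_5^*$ containing them and $x^5,y^5$ exists exactly when $x^5,y^5$ are linearly dependent modulo $f_2$, and it is then unique. For each such $f_2$, taken up to a scalar, there are $q^5$ ideals. They are given by $f_3$ and $f_4$ modulo $f_2$, and $f_5$ modulo $I_5^*$.

Among the forms divisible by $x$, only $f_2=x^2$ qualifies. For $f_2=y^2-bxy+cx^2$, the coefficient of $x^4y$ in the remainder of $y^5$ is $b^4-3b^2c+c^2$, and this must vanish. So the number of ideals is
\[
 q^5\bigl(2+(q-1)\nu(q)\bigr),\qquad
 \nu(q)=\#\{s\in\F_q\mid s^2-3s+1=0\}.
\]
For primes $q\equiv\pm1\pmod5$ we have $\nu(q)=2$, and for primes $q\equiv\pm2\pmod5$ we have $\nu(q)=0$.
\end{proof}

\appendix
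\section{Notation}

A partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ is extended by zeros and identified with its Young diagram. Its size is $|\lambda|=\sum\lambda_i$.

We write $h_k$ and $p_k$ for the complete and power sum symmetric functions. Square brackets denote plethystic substitution. Thus $F\mapsto F[A]$ is the ring homomorphism for which $p_k[A]$ is obtained from $A$ by raising every variable to the $k$-th power.

The submodule generated by a tuple $\xi$ is $\langle\xi\rangle$. A uniform element of a compact group is one distributed by the Haar probability measure, and $\E$ denotes expectation. We use two standard facts about a finite $\cO$-module $D$. First, $\Hom_{\cO}(D,K/\cO)\cong D$, and this duality exchanges submodules and quotients. Second, $\GL_n(\cO)$ acts transitively on the generating $n$-tuples of $D$.

\begin{thebibliography}{99}

\bibitem{AS} M.~Aganagic and S.~Shakirov, \emph{Knot homology and refined Chern-Simons index}, Comm. Math. Phys. \textbf{333} (2015).

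\bibitem{BLS} S.~Barbieri, S.~Labb\'e and \v{S}.~Starosta, \emph{A characterization of Sturmian sequences by indistinguishable asymptotic pairs}, European J. Combin. \textbf{95} (2021).

\bibitem{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{Cbook} I.~Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser., vol.~319, Cambridge Univ. Press, 2005.

\bibitem{CJ} I.~Cherednik, \emph{Jones polynomials of torus knots via DAHA}, Int. Math. Res. Not. (2013).

\bibitem{Ch} I.~Cherednik, \emph{Instanton slices and their superpolynomials}, arXiv:2607.25666.

\bibitem{Pretzel} \emph{DAHA superpolynomials for pretzels, signed Coxeter knots and beyond}, arXiv:2612.50775.

\bibitem{GL} P.~Galashin and T.~Lam, \emph{Monotone links in DAHA and EHA}, arXiv:2307.16794.

\bibitem{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985).

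\bibitem{GM} E.~Gorsky and M.~Mazin, \emph{Compactified Jacobians and $q,t$-Catalan numbers, I}, J. Combin. Theory Ser. A \textbf{120} (2013).

\bibitem{GN} E.~Gorsky and A.~Negu\c{t}, \emph{Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. \textbf{104} (2015).

\bibitem{HJO} Y.~Huang, R.~Jiang and A.~Oblomkov, \emph{Quot scheme of points on torus knot singularities}, arXiv:2608.16086.

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge Univ. Press, 2006.

\bibitem{Ion} B.~Ion, \emph{Nonsymmetric Macdonald polynomials and matrix coefficients for unramified principal series}, Adv. Math. \textbf{201} (2006).

\bibitem{Me} A.~Mellit, \emph{Toric braids and $(m,n)$-parking functions}, Duke Math. J. \textbf{170} (2021).

\bibitem{Pr} X.~Proven\c{c}al, \emph{Minimal non-convex words}, Theoret. Comput. Sci. \textbf{412} (2011).

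\end{thebibliography}

\end{document}
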